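# The biconal fixed point in three dimensions: stability under general anisotropies and critical exponents

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the multicritical point at which an Ising and an XY transition line meet in three dimensions. Its stable fixed point, the biconal one, is close to the O(3) fixed point because the spin-4 perturbation of the latter has the small renormalization-group dimension $y=0.0142(6)$. We use $y$ as an expansion parameter and treat all nine spin-4 couplings to third order.

We show that, up to rotations, the O(3) fixed point has exactly two neighbors, the biconal and the cubic fixed point, and we compute their spin-4 stability spectra. This determines the stable fixed point near O(3) for every symmetry of a three-component order parameter. With tetragonal symmetry the biconal fixed point is stable and the cubic one is not, which answers a question left open in the literature. With trigonal or lower symmetry neither is stable.

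We also derive relations between biconal and cubic exponents. Combined with published data, they give $\nu=0.7107(2)$, $\eta_{1,2}=0.0379(2)$, $\phi=1.252(4)$, and $\omega=0.0125(6)$. The crossover exponent lies $0.022(4)$ below the Heisenberg value, whereas the five-loop analysis had bounded this difference by $0.005$.

## I. INTRODUCTION

Two competing order parameters become critical together at a multicritical point (MCP). The standard example is an easy-axis antiferromagnet in a longitudinal field, where an Ising line and an XY line meet [2]. For order parameters with $n_1$ and $n_2$ components, the Landau-Ginzburg-Wilson Hamiltonian is

$$
{\cal H}=\int d^dx\Big\{\tfrac12\sum_{i=1,2}\big[(\partial_\mu\phi_i)^2+r_i\phi_i^2\big]+\tfrac1{4!}\big[u_1(\phi_1^2)^2+u_2(\phi_2^2)^2+2w\,\phi_1^2\phi_2^2\big]\Big\}. \tag{1.1}
$$

Calabrese, Pelissetto, and Vicari [1] analyzed its renormalization-group (RG) flow to five loops. In three dimensions the O($N$) fixed point (FP), $N=n_1+n_2$, is stable only for $N=2$. For $N\ge4$ the decoupled FP is stable, as also follows from a scaling argument [3]. A new universality class, governed by the biconal FP (BFP), appears only for $n_1=1$, $n_2=2$.

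For this case Ref. [1] found $\nu_B=0.70(3)$, $\eta_{B,1}\approx\eta_{B,2}=0.037(5)$, and $\phi_B=1.25(1)$. The smallest stability eigenvalue, $\omega_B=0.01(1)$, had no definite sign. Only bounds were given for the differences from the Heisenberg exponents, among them

$$
|\nu_B-\nu_H|\lesssim0.001,\qquad|\phi_B-\phi_H|\lesssim0.005. \tag{1.2}
$$

Much more is now known about the O(3) FP. Monte Carlo simulations [4] and the conformal bootstrap [5] show that its spin-4 perturbation is relevant, with RG dimension $y>0.009$. The values we need are [5–7]

$$
y=0.0142(6),\quad \nu_H=0.71164(10),\quad \eta_H=0.03784(5),\quad y_T=1.79046(23), \tag{1.3}
$$

where $y_T$ is the RG dimension of the spin-2 quadratic operator. Hence $\phi_H=\nu_Hy_T=1.2742(3)$. For the three-component cubic FP, Hasenbusch [7,8] obtained

$$
y-\omega_C=0.00081(7),\qquad \nu_C-\nu_H=-0.00061(10),\qquad -10^{-5}\lesssim\eta_C-\eta_H\lesssim7\times10^{-5}. \tag{1.4}
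$$

Rong and Su [9] reached the cubic FP by first-order conformal perturbation theory in $y$. It has also been studied on the fuzzy sphere [10].

We know of no results of comparable accuracy for the BFP. It has been investigated at two loops [11] and with the functional RG [12]. The closest work to ours is that of Aharony, Entin-Wohlman, and Kudlis [13–16]. They expanded the recursion relations to second order around the O(3) FP, with coefficients taken from six-loop series, and computed effective exponents for the biconal and the cubic flow separately. They pointed out that the competition between the two FPs, when both anisotropies are allowed, remained to be analyzed [13,15]. This is the generic situation in a tetragonal crystal.

Here we treat all spin-4 couplings together and go one order further. We find all the FPs near O(3), decide their stability for every symmetry group, and obtain the biconal exponents with errors between 2.5 and 150 times smaller than in Ref. [1]. The second bound in Eq. (1.2) turns out to be incorrect.

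The analytic results are exact statements about the expansion in $y$, under the standard RG assumptions listed in Sec. II. The numerical results use published data, and their errors include estimates of the truncation error, not rigorous bounds on it.

Section II sets up the flow, and Sec. III finds its FPs and their spectra. Section IV deals with anisotropies and with the phase diagram. The exponents are computed in Sec. V, and Sec. VI contains the conclusions.

## II. RG FLOW NEAR THE O(3) FIXED POINT

Let $\Phi=(\Phi_x,\Phi_y,\Phi_z)$, with $\phi_1=\Phi_z$ and $\phi_2=(\Phi_x,\Phi_y)$. We consider spatially isotropic short-range Hamiltonians that are even in $\Phi$. Perturbations of the O(3) FP are classified by their spin $l$ [17]. We rely on three facts.

1. The RG flow is smooth and O(3)-covariant near the FP. This is the usual assumption of RG theory.
2. The spin-4 quartic operator is the only nearly marginal perturbation. The two quadratic operators have dimensions $1.41$ and $1.79$, and the other quartic ones have dimensions $-0.76$ and $-0.56$ [5,6,9].
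3. The three-point coupling of the spin-4 operator does not vanish [9,16].

When the quadratic couplings are tuned, the flow collapses onto a nine-dimensional center manifold. Its coordinate is the spin-4 coupling $g$, which we regard as an element of the space $V_4$ of real spherical harmonics $g(\mathbf n)$ of degree four. The parameter $y$ can be varied by changing $d$, and we expand in it.

On $V_4$ we define a scalar product and a commutative product,

$$
(p,q)=9\int\frac{d\Omega}{4\pi}\,pq,\qquad p\circ q=\frac{1001}{162}\,\Pi_4(pq), \tag{2.1}
$$

where $\Pi_l$ projects on degree $l$. The form $(p\circ q,r)$ is totally symmetric. For a unit vector $\mathbf u$, let $e_{\mathbf u}(\mathbf n)=P_4(\mathbf u\cdot\mathbf n)$, so that $(e_{\mathbf u},e_{\mathbf v})=P_4(\mathbf u\cdot\mathbf v)$.

All the group theory we need is contained in the standard matrix element

$$
\langle lm|P_4(n_z)|lm\rangle=\frac{3\,[35m^4-5(6L-5)m^2+3L(L-2)]}{4(2l-3)(2l-1)(2l+3)(2l+5)},\qquad L=l(l+1). \tag{2.2}
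$$

For $l=4$ it gives

$$
e_z\circ Y_{4m}=\mu_mY_{4m},\qquad \mu_m=1,\ \tfrac12,\ -\tfrac{11}{18},\ -\tfrac76,\ \tfrac79\quad\text{for } |m|=0,\dots,4. \tag{2.3}
$$

We also define a symmetric operator on the spin-2 space $V_2$ by $M(g)X=\frac72\Pi_2(gX)$. By Eq. (2.2) with $l=2$,

$$
M(e_z)\ \text{ has eigenvalues }\ 1,\ -\tfrac23,\ \tfrac16\quad\text{for }|m|=0,1,2. \tag{2.4}
$$

The space $V_4$ occurs once in its symmetric square, so $g\circ g$ is the only quadratic covariant. It occurs twice in its symmetric cube, which has ten states of weight 4 and eight of weight 5. We may take $|g|^2g$ and $g\circ(g\circ g)$ as the two cubic covariants; Sec. III shows that they are independent. After a rescaling of $g$ that also fixes its sign, the flow with the logarithm $\ell$ of the length scale is

$$
\frac{dg}{d\ell}=y\,g-g\circ g+c_1|g|^2g+c_2\,g\circ(g\circ g)+O(g^4). \tag{2.5}
$$

The same constants $c_1$ and $c_2$ apply to every kind of anisotropy.

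## III. FIXED POINTS AND THEIR SPECTRA

### A. Solutions at leading order

At leading order the FPs are $g=ye$ with $e\circ e=e$. The same equation arises for convection in spherical shells, where its axial and cubic solutions are well known [18]. We now show that there are no others. The covariant $q$ used in the proof is borrowed from the classification of elasticity tensors [19].

We solve

$$
g\circ g=\sigma g,\qquad g\neq0,\qquad \sigma=0\text{ or }1, \tag{3.1}
$$

since the case $\sigma=0$ will be needed too.

*Step 1: every solution is invariant under the rotations by $\pi$ about three orthogonal axes.*

Identify $V_2$ with the traceless symmetric $3\times3$ matrices, with scalar product ${\rm tr}\,XY$. The symmetric operators on $V_2$ form the representation $V_0\oplus V_2\oplus V_4$. Each of them can therefore be written uniquely as $\alpha+D(q)+M(p)$, with $q\in V_2$, $p\in V_4$, and

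$$
D(q)X=qX+Xq-\tfrac23\,{\rm tr}(qX)\,\mathbb 1 .
$$

The $V_4$ component of $M(g)^2$ is a quadratic covariant, hence a multiple of $g\circ g$. For a solution of Eq. (3.1), $M=M(g)$ thus satisfies

$$
M^2=\alpha+D(q)+\lambda M \tag{3.2}
$$

for some $\alpha$, $\lambda$, and $q$. In particular, $M$ commutes with $D(q)$.

Choose axes in which $q={\rm diag}(q_1,q_2,q_3)$. The three off-diagonal basis matrices are eigenvectors of $D(q)$ with eigenvalues $-q_k$. On the diagonal matrices the eigenvalues are $\pm r$, with $r^2=\frac23\sum_kq_k^2$. Since $\sum_kq_k=0$, we have $|q_k|=r$ only if the other two entries are equal. There are three cases.

(i) The $q_k$ are distinct. Then $D(q)$ is nondegenerate, and $M$ is diagonal in its eigenbasis. The three rotations by $\pi$ are diagonal in the same basis. They commute with $M$, and therefore leave $g$ invariant.

(ii) $q\ne0$ is uniaxial, say about $z$. The eigenspaces of $D(q)$ are those with $|m|=0,1,2$, and $M$ preserves them. The matrix elements $\langle1|M|0\rangle$, $\langle2|M|0\rangle$, and $\langle2|M|{-1}\rangle$ therefore vanish. They are nonzero multiples of the components of $g$ with $m=1,2,3$. Only $m=0,\pm4$ survive, and a rotation about $z$ brings $g$ to the required form.

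(iii) $q=0$. By Eq. (3.2), the nonzero traceless operator $M$ has exactly two eigenvalues. One of them has multiplicity one or two. Its projector is a combination of $1$ and $M$, so it is orthogonal to every $D(q')$. For an orthonormal basis $X_i$ of the eigenspace, this means $\sum_iX_i^2\propto\mathbb 1$.

A single nonzero traceless $3\times3$ matrix cannot satisfy this, so the multiplicity is two and $X^2+Y^2=\frac23\mathbb 1$. The determinant is an odd function on the unit circle of the eigenspace, so we may choose $\det X=0$. In suitable axes,

$$
X={\rm diag}(1,-1,0)/\sqrt2,\qquad Y^2={\rm diag}(\tfrac16,\tfrac16,\tfrac23).
$$

Since $Y$ commutes with $Y^2$, it has the eigenvalue $\pm2/\sqrt6$ along $z$. Its other two eigenvalues have modulus $1/\sqrt6$, and tracelessness makes them equal. Thus $Y$ is diagonal too. The projector, and with it $M$, commutes with the three rotations.

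*Step 2: every solution has a fourfold axis.*

The harmonics invariant under the three rotations form a three-dimensional space with basis $e_x,e_y,e_z$. The combination $e_x-e_y$ has $|m|=2$, and $e_x+e_y-\frac34e_z$ has $|m|=4$. Equation (2.3) then gives

$$
e_z\circ e_x=\tfrac1{12}(e_z+e_x)+\tfrac{25}{36}e_y ,
$$

and the other products follow by permutation. For $g=a_1e_x+a_2e_y+a_3e_z$, Eq. (3.1) becomes

$$
\sigma a_1=a_1^2+\tfrac16a_1(a_2+a_3)+\tfrac{25}{18}a_2a_3
$$

and its permutations. The difference of the first two equations is

$$
(a_1-a_2)\big(a_1+a_2-\tfrac{11}9a_3-\sigma\big)=0 .
$$

If the $a_i$ were distinct, the second factor and its two permutations would all vanish, which forces $a_1=a_2=a_3$. Hence two coefficients coincide, say $a_1=a_2$.

*Step 3: solution in the tetragonal plane.*

We can now write $g=a\,e_z+bf$, where $f=\frac{\sqrt{35}}8\sin^4\theta\cos4\varphi$ has unit norm. Equation (2.3) gives $e_z\circ f=\frac79f$. The symmetry of the trilinear form, together with $(f\circ f,f)=0$, gives $f\circ f=\frac79e_z$. Therefore

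$$
g\circ g=\big(a^2+\tfrac79b^2\big)e_z+\tfrac{14}9ab\,f. \tag{3.3}
$$

For $\sigma=0$ there is no nonzero solution. For $\sigma=1$, either $a=1$ and $b=0$, or $a=\frac9{14}$ and $b=\pm\sqrt{5/7}\,a$. The two signs are related by a rotation by $\pi/4$. Up to rotations, the only solutions are thus

$$
e_B=P_4(n_z),\quad|e_B|^2=1;\qquad\quad e_C=\tfrac{45}{28}\Big(\sum_in_i^4-\tfrac35\Big),\quad|e_C|^2=\tfrac{243}{343}. \tag{3.4}
$$

They are the biconal and the cubic FP. Their norms differ, which shows that the two cubic terms in Eq. (2.5) are independent.

### B. Stability spectra

Let $\mu$ denote the eigenvalues of the symmetric map $h\mapsto e\circ h$. For $e_B$ they are given in Eq. (2.3).

Under the cubic group, $V_4=A_1\oplus T_1\oplus E\oplus T_2$, and $\mu$ is constant on each summand.

- The $A_1$ mode is $e_C$ itself, so $\mu=1$.
- The $T_1$ modes are infinitesimal rotations of $e_C$. Differentiating $e\circ e=e$ gives $\mu=\frac12$.
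- The tetragonal plane contains $e_C$ and one $E$ mode. By Eq. (3.3), the trace of the map on this plane is $\frac{16}9\cdot\frac9{14}=\frac87$. Hence $\mu_E=\frac17$.
- The trace on $V_4$ vanishes, since there is no linear invariant. Hence $\mu_{T_2}=-\frac{13}{14}$.

The line through $e_B$ or $e_C$ is the fixed space of a subgroup of O(3), so it is invariant to all orders. Setting $g=xe$ in Eq. (2.5), we obtain

$$
\frac{dx}{d\ell}=yx-x^2+c\,x^3+\dots,\qquad c=c_1|e|^2+c_2 .
$$

The FP and its radial correction exponent are

$$
x^*=y+cy^2+O(y^3),\qquad \omega=y-cy^2+O(y^3). \tag{3.5}
$$

For an eigenvector $h$ orthogonal to $e$, linearizing Eq. (2.5) gives the RG dimension

$$
y_h=y-2\mu x^*+x^{*2}\big[c_1|e|^2+c_2(\mu+2\mu^2)\big]+\dots
$$

Inserting Eq. (3.5), this becomes

$$
y_h=(1-2\mu)\,y\,\Big[1+\big(c_1|e|^2-\mu c_2\big)y+O(y^2)\Big]. \tag{3.6}
$$

The two constants are fixed by the values $c_B$ and $c_C$ of $c$ at the two FPs:

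$$
c_1=\tfrac{343}{100}(c_B-c_C),\qquad c_2=c_B-c_1. \tag{3.7}
$$

Table I lists the results. In particular, the bootstrap bound $y>0$ implies $\omega_B>0$ within the expansion, without any resummation.

**TABLE I.** RG dimensions of the spin-4 perturbations. The last column uses Eqs. (3.5)–(3.7) with the values of $c_B$ and $c_C$ from Sec. V. The square of the relative correction in Eq. (3.6) is included in the error.

| FP | mode | multiplicity | $\mu$ | leading order | $d=3$ |
|---|---|---|---|---|---|
| biconal | $m=0$ | 1 | $1$ | $-y$ | $-0.0125(6)$ |
| | $m=\pm1$ (rotations) | 2 | $1/2$ | $0$ | $0$ |
| | $m=\pm2$ | 2 | $-11/18$ | $20y/9$ | $0.036(2)$ |
| | $m=\pm3$ | 2 | $-7/6$ | $10y/3$ | $0.052(3)$ |
| | $m=\pm4$ | 2 | $7/9$ | $-5y/9$ | $-0.0101(13)$ |
| cubic | $A_1$ | 1 | $1$ | $-y$ | $-0.0134(6)$ (input) |
| | $T_1$ (rotations) | 3 | $1/2$ | $0$ | $0$ |
| | $E$ | 2 | $1/7$ | $5y/7$ | $0.0118(9)$ |
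| | $T_2$ | 3 | $-13/14$ | $20y/7$ | $0.043(2)$ |

### C. Completeness to all orders

Since $g\circ g=0$ has no nonzero solution, $|g\circ g|\ge\kappa|g|^2$ for some $\kappa>0$. Every FP in a small neighborhood of $g=0$, chosen independently of $y$, therefore has $|g|=O(y)$. As $y\to0$, the vector $g/y$ must approach $0$ or a rotated copy of $e_B$ or $e_C$.

The linearization at $0$ is invertible. At $e_B$ and $e_C$, the value $\mu=\frac12$ occurs only for rotations, so the linearization is invertible transversally to the orbit. By the implicit function theorem, each orbit continues to exactly one orbit of FPs. For small $y\neq0$, the O(3), biconal, and cubic FPs are thus the only ones in this neighborhood, to all orders.

## IV. CRYSTAL ANISOTROPIES AND THE PHASE DIAGRAM

### A. The stable fixed point for each symmetry

The Hamiltonian is even, so its symmetry group is $G\times\{\pm1\}$ with $G\subset{\rm SO}(3)$. The allowed couplings $g$ are the $G$-invariant ones. A $G$-invariant FP is stable if none of its relevant spin-4 modes is $G$-invariant. Table I gives the following criteria.

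The O(3) FP is stable only if $V_4$ contains no invariant. This holds for $G={\rm SO}(3)$ and for the icosahedral group $I$.

The BFP requires $G\subset D_\infty$. It is stable if $G$ fixes no vector in the doublets $|m|=2$ and $|m|=3$. This holds when the rotations about the axis have order $n\ge4$. If $n\le3$, they act trivially on one of the doublets. The remaining elements of $G$, if any, act on it as a single reflection, which fixes a vector.

The cubic FP requires $G$ to be a subgroup of the octahedral group $O$. It is stable if $G$ fixes no vector in $E$ or in $T_2$. There is no invariant in $E$ exactly when $G$ contains a threefold rotation, which leaves $C_3$, $D_3$, $T$, and $O$. The first two have an invariant in $T_2$, while $T$ and $O$ do not.

Table II collects the results.

**TABLE II.** The stable FP near O(3), for all closed subgroups $G\subset{\rm SO}(3)$.

| $G$ | stable FP | smallest correction exponent |
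|---|---|---|
| SO(3), $I$ | O(3) | of order one |
| $T$, $O$ | cubic | $\omega_C\simeq y$ |
| $C_n$, $D_n$ with $5\le n\le\infty$ | biconal | $\omega_B\simeq y$ |
| $C_4$, $D_4$ | biconal | $\simeq5y/9$ |
| $C_3$, $D_3$ | none | |
| $C_1$, $C_2$, $D_2$ | none | |

The absence of a stable FP for $D_2$, that is, for three Ising fields, agrees with the functional-RG study of Ref. [20].

### B. Tetragonal symmetry

For $G=D_4$ both the biconal and the cubic FP are present. At leading order, Eq. (3.3) gives

$$
\frac{da}{d\ell}=ya-a^2-\tfrac79b^2,\qquad \frac{db}{d\ell}=yb-\tfrac{14}9ab .
$$

The ratio $s=b/a$ obeys

$$
\frac{ds}{d\ell}=-\frac{as}{9}\,(5-7s^2).
$$

In the wedge $a>0$, $s^2<5/7$, the coupling $a$ stays bounded and away from zero. Hence $s\to0$, and the flow ends at the BFP. The edges of the wedge are the two cubic rays, which are invariant to all orders.

Outside the closed wedge, the flow moves away from the edges and from the origin, and there is no FP. The truncated flow is a gradient flow, so a bounded trajectory would have to converge to a FP. These trajectories therefore run away.

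To express the result in bare couplings, add $\frac v{4!}(\Phi_x^4+\Phi_y^4)$ to the Hamiltonian density (1.1), and set $\Lambda=u_1+u_2-2w$. To first order in the anisotropy, projection on $V_4$ gives

$$
a=\tfrac8{35}K\big(\Lambda+\tfrac34v\big),\qquad b=\frac{2Kv}{\sqrt{35}} .
$$

The constant $K$ is positive, because the cubic FP attracts positive cubic couplings [7,16]. For weak anisotropy, the attraction domain of the BFP is thus

$$
-\tfrac25\Lambda<v<\Lambda. \tag{4.1}
$$

In this domain the fourfold symmetry is asymptotically enlarged to O(2).

### C. Tetracriticality

Consider the O(3) model at reduced temperature $t<0$, ordered along $\mathbf n$. This state is invariant under rotations about $\mathbf n$, so a spin-$l$ operator has an expectation value proportional to $Y_{lm}(\mathbf n)$. Let $h$ be the uniaxial spin-2 scaling field. To first order in $h$ and $g$, the free energy is

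$$
F(\mathbf n)=F_0+A_2\,h\,P_2(n_z)+A_4\,g(\mathbf n).
$$

We choose the sign of $h$ so that $A_2>0$. The amplitude $A_4$ is the same for all $g$. It is positive, because the cubic FP, $g=x^*e_C$, orders along the diagonals [7,16].

At the BFP, $g=x^*P_4(n_z)$ with $x^*>0$, so $F$ is a strictly convex function of $n_z^2$. Its minimum moves continuously from $n_z^2=1$ to $n_z^2=0$ as $h$ crosses the interval

$$
-\tfrac{10}3A_4x^*<A_2h<\tfrac52A_4x^* .
$$

Both order parameters are nonzero in this interval, so the BFP is tetracritical. This confirms the expectation of Refs. [2,13], by an argument similar to the one used for cubic systems in Ref. [21]. The two boundaries of the mixed phase are $h\propto|t|^{\phi_B}$, and the ratio of their amplitudes tends to $-3/4$ as $y\to0$.

## V. CRITICAL EXPONENTS OF THE BICONAL FIXED POINT

### A. Relations with the cubic exponents

Consider a multiplet of operators whose RG dimension at the O(3) FP is separated from the others by a gap of order one. Along the center manifold, its dimension becomes a matrix that depends smoothly and covariantly on $g$. At a FP, the eigenvalues of this matrix are the RG dimensions.

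For the thermal operator the matrix is a single invariant function. There is no linear invariant, and the quadratic and cubic invariants are unique, so

$$
y_t(g)=1/\nu_H+A|g|^2+A'(g,g\circ g)+O(g^4).
$$

At $g=x^*e$, Eq. (3.5) gives the shift

$$
|e|^2y^2\,\big[A+(2cA+A')y+O(y^2)\big].
$$

The unknown $A'$ cancels in the ratio of the shifts at the two FPs. Using Eq. (3.4), we find

$$
\nu_B-\nu_H=R\,(\nu_C-\nu_H),\qquad R=\frac{343}{243}\Big[1+2(c_B-c_C)y+O(y^2)\Big]. \tag{5.1}
$$

The same argument applies to the trace of the matrix for the field $\Phi$:

$$
\tfrac13(\eta_{B,1}+2\eta_{B,2})-\eta_H=R\,(\eta_C-\eta_H). \tag{5.2}
$$

The spin-2 operator behaves differently, since it couples linearly to $g$. By the Wigner-Eckart theorem its matrix is $y_T-\rho M(g)+O(g^2)$, with a single constant $\rho$.

At the BFP, Eq. (2.4) gives the shifts $-\rho y\,(1,-\frac23,\frac16)$ for $|m|=0,1,2$. At the cubic FP, $e_C=\frac9{14}e_z+bf$, and $M(f)$ annihilates the states with $m=0,\pm1$. The shifts are therefore $-\frac9{14}\rho y$ for the axial ($E$) operators and $+\frac37\rho y$ for the off-diagonal ($T_2$) ones. Their ratio agrees with Ref. [9].

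The crossover exponent at the MCP involves the $m=0$ operator, whose shift is $14/9$ times the axial cubic shift:

$$
\phi_B-\phi_H=-\nu_H\rho\,y+y_T(\nu_B-\nu_H)+O(y^2). \tag{5.3}
$$

The term proportional to $\nu_B-\nu_H$ is itself of order $y^2$. We keep it because it is known.

### B. The third-order couplings and $\omega_B$

Equations (1.3), (1.4), and (3.5) give $c_C=4.0(5)$.

To obtain $c_B$ we use the five-loop series of Ref. [1] for $n_1=1$, $n_2=2$, with $\epsilon=4-d$:

$$
\begin{aligned}
y&=-0.0909091\epsilon+0.179564\epsilon^2-0.279864\epsilon^3+0.768931\epsilon^4-2.513073\epsilon^5,\\
\omega_B&=-0.130195\epsilon+0.278782\epsilon^2-0.379711\epsilon^3+0.868886\epsilon^4-2.656984\epsilon^5,\\
\phi_B-\phi_H&=0.039783\epsilon-0.016605\epsilon^2-0.015723\epsilon^3-0.006669\epsilon^4+0.002626\epsilon^5 .
\end{aligned}
$$

In the arXiv text of Ref. [1], the rational term of the $\epsilon^4$ coefficient of $y$ carries a minus sign. We use a plus sign, which is needed to reproduce the known term $-5.8743\,\epsilon^3$ in the marginal number of components $N_c$ [22,23].

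All three quantities vanish at the same dimension, slightly above three, where the FPs collide. A direct resummation at $\epsilon=1$ therefore suffers from strong cancellations. We instead divide out the common zero and take $y$ from Eq. (1.3), in the spirit of constrained analyses of the $\epsilon$ expansion [24]. By Eq. (3.5), the ratio

$$
\frac{y-\omega_B}{y^2}=\frac{4.7536}{\epsilon}\big(1+1.4249\epsilon-1.8880\epsilon^2+4.7429\epsilon^3-15.355\epsilon^4+\dots\big)
$$

is regular at the collision, where it equals $c_B$. At $\epsilon=1$, the Padé approximants $[1/1]$, $[2/1]$, $[3/1]$, and $[2/2]$ of the bracket give $7.7$, $9.0$, $7.9$, and $8.3$ for this ratio. We take

$$
c_B=8.3(1.5),\qquad\text{so that}\qquad\omega_B=0.0125(6). \tag{5.4}
$$

As a check, the two-loop cubic exponent $\omega_C=-\epsilon/9+0.231733\,\epsilon^2$ [22] gives $c_B/c_C=1.94\,(1+0.06\epsilon+\dots)$. With the Monte Carlo value of $c_C$, this yields $c_B\approx8.2$.

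The relative corrections in Eq. (3.6) are then between 6% and 28%. They all increase the modulus of $y_h$, so they reinforce the stability pattern of Table II.

### C. The exponents $\nu$ and $\eta$

Equations (5.1) and (5.4) give $R=1.58(7)$. With Eq. (1.4), we obtain

$$
\nu_B-\nu_H=-0.00097(17),\qquad\nu_B=0.7107(2). \tag{5.5}
$$

There are two checks. First, for $\epsilon\to0$ the exact ratio of the biconal and cubic shifts of $1/\nu$ is $0.0085955\times99=0.85$. In that limit $c_By=-0.432$ and $c_Cy=-0.222$. Equation (5.1) then gives $0.82$, although its correction term is much larger than in three dimensions.

Second, the series of Refs. [1,25] give

$$
\frac{1/\nu_B-1/\nu_H}{y^2}=\frac{1.0401}{\epsilon}\big(1+2.585\epsilon+0.909\epsilon^2+3.364\epsilon^3-6.477\epsilon^4+\dots\big).
$$

This series converges less well. Its $[3/1]$ and $[2/2]$ approximants give $\nu_B-\nu_H=-0.0006$ and $-0.0009$, in rough agreement with Eq. (5.5).

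By Eq. (5.2), the average of the three $\eta$ exponents exceeds $\eta_H$ by an amount between $-2\times10^{-5}$ and $1.1\times10^{-4}$. Their splitting is also of order $y^2$. The series of Ref. [1] give

$$
(\eta_{B,1}-\eta_{B,2})/y^2=0.091\,(1+2.3\epsilon+0.04\epsilon^2+2.4\epsilon^3+\dots),
$$

which indicates a splitting of about $10^{-4}$. We conclude that

$$
\eta_{B,1}\approx\eta_{B,2}=0.0379(2). \tag{5.6}
$$

### D. The crossover exponent

We estimate $\phi_B-\phi_H$ in three ways.

(a) Rong and Su [9] determined the ratio of operator-product coefficients $\alpha_{ttt_4}/\alpha_{t_4t_4t_4}=0.62(14)$. By their Eqs. (2.17), (2.18), and (2.21), the axial cubic shift has modulus $1.42(32)\,y$. Multiplying by $14/9$ gives $\rho=2.2(5)$. Equation (5.3) then gives $\phi_B-\phi_H=-0.024(5)$.

(b) The six-loop analysis of the cubic model gives [15]

$$
\phi_{\rm diag}-\phi_{\rm axis}=[0.771(40)-0.209(25)]\,v^* .
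$$

In the same normalization the cubic FP is at $v^*=y/0.371(13)$, where the error is propagated from Table I of Ref. [16]. According to Sec. V A, this splitting equals $\frac{15}{14}\nu_H\rho y$. Hence $\rho=1.99(18)$ and $\phi_B-\phi_H=-0.022(2)$.

(c) The five-loop biconal series give

$$
\frac{\phi_B-\phi_H}{y}=-0.4376\,\big(1+1.558\epsilon-0.397\epsilon^2+2.711\epsilon^3-7.825\epsilon^4+\dots\big).
$$

The $[3/1]$ and $[2/2]$ approximants yield $\phi_B-\phi_H=-0.018$ and $-0.019$.

Estimates (a) and (b) have an additional truncation error of relative size about $c_By\approx12\%$. Allowing for it and for the spread of the three results, we quote

$$
\phi_B-\phi_H=-0.022(4),\qquad\phi_B=1.252(4). \tag{5.7}
$$

This contradicts the second bound in Eq. (1.2), and the reason is simple. The difference is approximately $-1.5\,y$. A direct resummation of the five-loop series gives $y=0.003(4)$ [1], about five times smaller than the value in Eq. (1.3). The difference of the crossover exponents was underestimated by a similar factor.

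## VI. CONCLUSIONS AND DISCUSSION

We have analyzed the three-dimensional RG flow of a three-component order parameter with arbitrary weak quartic anisotropy, expanding in the dimension $y$ of the spin-4 operator. The main results are the following.

- The biconal and the cubic FP are the only FPs close to the O(3) one, to all orders in $y$. Their spin-4 spectra are given to second order by Eqs. (3.5) and (3.6).

- The BFP is stable and tetracritical. It remains stable under tetragonal and hexagonal anisotropy. In the tetragonal case the cubic FP is unstable, and the attraction domain of the BFP is given by Eq. (4.1).

- For trigonal or lower symmetry there is no stable FP near O(3).

- The biconal exponents are related to the cubic ones by Eqs. (5.1)–(5.3). Table III compares the resulting estimates with those of Ref. [1].

**TABLE III.** Exponents of the three-dimensional BFP.

| | Ref. [1] | this work |
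|---|---|---|
| $\nu_B$ | $0.70(3)$ | $0.7107(2)$ |
| $\eta_{B,1}$, $\eta_{B,2}$ | $0.037(5)$ | $0.0379(2)$ |
| $\phi_B$ | $1.25(1)$ | $1.252(4)$ |
| $\omega_B$ | $0.01(1)$ | $0.0125(6)$ |
| $\nu_B-\nu_H$ | modulus $\lesssim0.001$ | $-0.00097(17)$ |
| $\phi_B-\phi_H$ | modulus $\lesssim0.005$ | $-0.022(4)$ |

Part of the gain in the absolute values comes from the improved Heisenberg exponents. The last three rows do not benefit from this, and the last two resolve the BFP from the O(3) FP.

For antiferromagnets, the order of the symmetry axis in order-parameter space matters. Tetragonal, hexagonal, and trigonal systems all reach the MCP by tuning temperature and field alone. The first two can flow to the BFP, while the third cannot. With the usual interpretation of a runaway flow, a weakly anisotropic trigonal system should have a weakly first-order MCP. Our analysis is local, however, and does not exclude FPs far from O(3). It also neglects dipolar and elastic interactions.

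The flow is so slow that real samples show effective exponents [13,14]. These follow from Sec. V A by replacing $x^*$ with the running coupling $x(\ell)$. To leading order, $\phi_{\rm eff}-\phi_H=-\nu_H\rho\,x(\ell)$. Uniaxial systems with a mixed phase, $x>0$, should therefore have $\phi_{\rm eff}<1.274$. Those with a spin-flop line, $x<0$, should have $\phi_{\rm eff}>1.274$.

The asymptotic values could be tested in a lattice model tuned to the BFP, as was done for the cubic FP in Ref. [7]. The crossover exponent is the natural quantity to measure, since its shift from the Heisenberg value is about twenty times that of $\nu$.
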